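\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Haus}[1]{\mathscr{H}^{#1}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title[A test-function approach to $BV^{\alpha,p}$ functions]{A test-function approach to the fine properties of $BV^{\alpha,p}$ functions}
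\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Fractional gradient, fractional variation, Hausdorff measure, cut-off function, precise representative}

\subjclass[2020]{Primary 46E35. Secondary 28A78}

\begin{abstract}
We give a short proof of the theorem of Comi, Spector and Stefani on the absolute continuity of the fractional variation with respect to the Hausdorff measure, for all $\alpha\in(0,1)$ and $p\in[1,+\infty]$.
In each of the two regimes, the proof consists in inserting one family of smooth test functions into the definition of the fractional variation.
We also reprove their theorem on the precise representative, without using embeddings or Bessel potential spaces.
As a by-product, we find the optimal dimension in the absolute continuity theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The fractional variation}

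Fix $\alpha\in(0,1)$ and two exponents $p,q\in[1,+\infty]$ with $\frac1p+\frac1q=1$.
The \emph{fractional gradient} of a function $\phi\in C^\infty_c(\R^n)$ is
\begin{equation*}
\nabla^\alpha\phi(x)
=
\mu_{n,\alpha}\int_{\R^n}\frac{h\,(\phi(x+h)-\phi(x))}{|h|^{n+\alpha+1}}\,dh,
\qquad
\mu_{n,\alpha}=2^\alpha\pi^{-\frac n2}\,\frac{\Gamma\left(\frac{n+\alpha+1}2\right)}{\Gamma\left(\frac{1-\alpha}2\right)}.
\end{equation*}
The space $BV^{\alpha,p}(\R^n)$ consists of those $f\in L^p(\R^n)$ for which some finite $\R^n$-valued Radon measure $D^\alpha f$ satisfies
\begin{equation}
\label{eq:def}
\int_{\R^n}\phi\,dD^\alpha f=-\int_{\R^n}f\,\nabla^\alpha\phi\,dx
\quad\text{for all}\ \phi\in C^\infty_c(\R^n).
\end{equation}
The measure $|D^\alpha f|$ is the \emph{fractional variation} of $f$.
By Riesz's Representation Theorem, this is the definition of~\cite{CS19,CSS}, written one component at a time.

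The two main theorems of Comi, Spector and Stefani~\cite{CSS} describe the sets which $|D^\alpha f|$ does not charge and the Lebesgue points of $f$.
The purpose of this note is to derive both directly from~\eqref{eq:def}.
No result of~\cite{CSS} is used in the proofs.

\subsection{Absolute continuity with respect to the Hausdorff measure}

Our principal goal is the following result, which is~\cite[Theorem~1.1]{CSS}.

\begin{theorem}[Absolute continuity]
\label{res:ac}
Let $\alpha\in(0,1)$, $p\in[1,+\infty]$ and $f\in BV^{\alpha,p}(\R^n)$. Then:
\begin{enumerate}[(i)]
\item $|D^\alpha f|\ll\Haus{n-1}$ in the subcritical regime $p<\frac n{1-\alpha}$;
\item $|D^\alpha f|\ll\Haus{n-\alpha-\frac np}$ in the supercritical regime $p\ge\frac n{1-\alpha}$.
\end{enumerate}
\end{theorem}

In~\cite{CSS}, most of the work goes into~(ii).
Following the treatment of sets in~\cite[Section~5]{CS19}, the authors extend~\eqref{eq:def} to non-smooth test functions, estimate the fractional gradient of the characteristic function of a ball in a Lorentz space, and use the non-local Leibniz rule to integrate by parts on balls.
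Combined with the differentiation of measures, this gives a decay estimate for $|D^\alpha f|(B_r(x))$, and a density theorem then gives~(ii).
The later extension to vector fields~\cite[Theorem~1.7(iii)]{CS24} also goes through decay estimates.
We are not aware of a different proof.

It is observed in~\cite[Section~1.2]{CSS} that testing with a single rescaled bump function suffices if the components of $D^\alpha f$ are non-negative.
Our point is that no sign is needed if one estimates $D^\alpha f(K)$ for compact sets $K$, rather than $|D^\alpha f|$ on balls.
We cover $K$ by small balls, take one bump $\zeta_i$ for each ball, and test~\eqref{eq:def} with
\begin{equation*}
\phi=1-\prod_i(1-\zeta_i).
\end{equation*}
As the radii shrink, $\phi$ tends to $\chi_K$ boundedly and at every point, so the left-hand side of~\eqref{eq:def} tends to $D^\alpha f(K)$.
An increment of $\phi$ is at most the sum of the increments of the $\zeta_i$, so the right-hand side is controlled by scaling and H\"older's inequality.
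This replaces all the steps listed above.

Cut-off functions adapted to a covering are a classical tool for removable singularities, see Harvey and Polking~\cite{HP70} and, for a non-local equation, Mateu and Prat~\cite{MP22}.
For the related theory of the usual divergence operator, we refer to \v{S}ilhav\'y~\cite[Theorem~3.2]{Sil05} and to Phuc and Torres~\cite{PT08}.

For~(i), we keep the idea of~\cite{CS19,CSS} that $D^\alpha f$ is the gradient of the Riesz potential $u=I_{1-\alpha}f$.
In~\cite{CSS}, this step relies on the Hardy--Littlewood--Sobolev inequality and on the theorem that $|Du|\ll\Haus{n-1}$ for $BV$ functions.
We quote neither, and instead test with functions concentrating on a cylinder.
This is a dual form of the familiar slicing argument of~\cite[Section~3.11]{AFP00}.

\subsection{The precise representative}

We write
\begin{equation}
\label{eq:star}
f^\star(x)=\lim_{r\to0^+}\fint_{B_r(x)}f(y)\,dy
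\end{equation}
where the limit exists, and $f^\star(x)=0$ elsewhere.

\begin{theorem}[Precise representative]
\label{res:rep}
Let $\alpha\in(0,1)$, $p\in[1,+\infty]$ and $f\in BV^{\alpha,p}(\R^n)$.
The set
\begin{equation*}
N_f=\left\{x\in\R^n:\int_{\R^n}\frac{d|D^\alpha f|(z)}{|x-z|^{n-\alpha}}=+\infty\right\}
\end{equation*}
satisfies $\Haus{n-\alpha+\eps}(N_f)=0$ for all $\eps>0$.
If $x\notin N_f$, then the limit~\eqref{eq:star} exists and
\begin{equation*}
\lim_{r\to0^+}\fint_{B_r(x)}|f(y)-f^\star(x)|^t\,dy=0
\quad\text{for all}\ t\in\left[1,\tfrac n{n-\alpha}\right).
\end{equation*}
\end{theorem}

This is~\cite[Theorem~1.2]{CSS}, with an explicit exceptional set and a range of exponents that does not depend on~$\eps$.
The proof in~\cite{CSS} combines a localization lemma, approximation in energy, a Gagliardo--Nirenberg--Sobolev inequality, an embedding into Bessel potential spaces and the fine theory of those spaces.
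Here we note that the fractional Fundamental Theorem of Calculus for smooth functions, see~\cite{SS15} and~\cite[Section~3]{CS19}, passes to $BV^{\alpha,p}(\R^n)$ by a single convolution.
Up to a constant, $f$ is thus a potential of order $\alpha$ of the measure $D^\alpha f$.
We then find its Lebesgue points by dominated convergence, as is customary for Riesz and Bessel potentials (compare~\cite[Chapter~6]{AH96}).

\subsection{Further consequences}

If the maximal theorem is added to the proof of Theorem~\ref{res:ac}(ii), the same test functions lead to
\begin{equation}
\label{eq:optimal}
|D^\alpha f|\ll\Haus{n-\min\{1,\alpha q\}}
\quad\text{for all}\ f\in BV^{\alpha,p}(\R^n).
\end{equation}
This improves Theorem~\ref{res:ac} when $\frac1{1-\alpha}<p<+\infty$, and the dimension in~\eqref{eq:optimal} is optimal for all $n$, $\alpha$ and~$p$.
The number $n-\alpha q$ is the fractional counterpart of the dimension $n-q$ in~\cite[Theorem~3.2]{Sil05}.
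The same test functions also give the capacitary form of Theorem~\ref{res:rep} stated in~\cite[Corollary~5.7]{CSS}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation.
Theorem~\ref{res:ac} is proved in Sections~\ref{sec:sub} and~\ref{sec:super}, and Theorem~\ref{res:rep} in Sections~\ref{sec:formula} and~\ref{sec:lebesgue}.
The further consequences are in Sections~\ref{sec:optimal} and~\ref{sec:capacity}, which are not needed for either theorem.

\section{Preliminaries}
\label{sec:prelim}

\subsection{General notation}

Balls $B_r(x)$ are open, $B_r=B_r(0)$, and $\|\cdot\|_m$ is the norm of $L^m(\R^n)$.
Unless indicated otherwise, $C$ is a constant depending only on $n$, $\alpha$ and the exponents involved.
We fix a function $\zeta\in C^\infty_c(B_2)$ such that $0\le\zeta\le1$ and $\zeta=1$ on $B_1$.

Let $s>0$ and let $K$ be a compact set with $\Haus{s}(K)<+\infty$.
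By the definition of $\Haus{s}$ and by compactness, for each $\delta>0$ there are finitely many balls such that
\begin{equation}
\label{eq:cover}
K\subset\bigcup_iB_{r_i}(x_i),
\qquad
x_i\in K,
\qquad
r_i<\delta,
\qquad
\sum_ir_i^s\le C\,(\Haus{s}(K)+\delta).
\end{equation}

\subsection{The operators \texorpdfstring{$\nabla^\alpha$ and $\mathcal D^\alpha$}{nabla-alpha and D-alpha}}

For $\phi\in C^\infty_c(\R^n)$ we have
\begin{equation*}
|\nabla^\alpha\phi|\le\mu_{n,\alpha}\,\mathcal D^\alpha\phi,
\quad\text{where}\quad
\mathcal D^\alpha\phi(x)=\int_{\R^n}\frac{|\phi(x+h)-\phi(x)|}{|h|^{n+\alpha}}\,dh.
\end{equation*}
The numerator is at most $C_\phi\min\{1,|h|\}$ and, for large $|x|$, it vanishes unless $x+h$ lies in the support of $\phi$. Hence
\begin{equation}
\label{eq:tail}
\mathcal D^\alpha\phi(x)\le C_\phi\,(1+|x|)^{-n-\alpha}.
\end{equation}
Moreover, an integration by parts in $h$ (see~\cite[Corollary~2.3]{CS19}) gives the standard identity
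\begin{equation}
\label{eq:riesz}
\nabla^\alpha\phi=I_{1-\alpha}\nabla\phi=k*\nabla\phi,
\qquad
k(x)=\frac{\mu_{n,\alpha}}{n+\alpha-1}\,|x|^{1-n-\alpha}.
\end{equation}

\section{Absolute continuity of the fractional variation}

\subsection{The subcritical regime}
\label{sec:sub}

We show that the $j$-th component $D^\alpha_jf$ of $D^\alpha f$ vanishes on negligible cylinders parallel to the $j$-th axis.

\begin{proof}[Proof of Theorem~\ref{res:ac}(i)]
Since the only $\Haus{0}$-negligible set is the empty one, we may assume that $n\ge2$.
The kernel $k$ is integrable on $B_1$, and it is in $L^q(\R^n\setminus B_1)$ because $p<\frac n{1-\alpha}$.
Thus $k*|f|\in L^p(\R^n)+L^\infty(\R^n)$, and $u=k*f$ is locally integrable.
By~\eqref{eq:def}, \eqref{eq:riesz} and Fubini's Theorem,
\begin{equation*}
\int_{\R^n}\phi\,dD^\alpha_jf=-\int_{\R^n}u\,\partial_j\phi\,dx
\quad\text{for all}\ \phi\in C^\infty_c(\R^n).
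\end{equation*}

Let $K$ be compact with $\Haus{n-1}(K)=0$, and let $\pi\colon\R^n\to\R^{n-1}$ delete the $j$-th coordinate.
As $\pi$ is Lipschitz, the compact set $\pi(K)$ is $\Leb{n-1}$-negligible, so the cylinder $S=\pi^{-1}(\pi(K))$ is $\Leb{n}$-negligible.
Choose $\psi_l\in C^\infty_c(\R^{n-1})$ with $0\le\psi_l\le1$ and $\psi_l\to\chi_{\pi(K)}$ at every point.
Given $\eta\in C^\infty_c(\R^n)$, we test with $\phi=(\psi_l\circ\pi)\,\eta$.
Since $\partial_j\phi=(\psi_l\circ\pi)\,\partial_j\eta$, dominated convergence yields
\begin{equation*}
\int_S\eta\,dD^\alpha_jf=-\int_Su\,\partial_j\eta\,dx=0.
\end{equation*}
As $\eta$ is arbitrary, $|D^\alpha_jf|(K)\le|D^\alpha_jf|(S)=0$.
This holds for each $j$, so $|D^\alpha f|(K)=0$.
We conclude by inner regularity.
\end{proof}

\subsection{The supercritical regime}
\label{sec:super}

We first construct the test functions.

\begin{lemma}[Cut-off function for a union of balls]
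\label{res:cutoff}
Given finitely many balls $B_{r_i}(x_i)$, there is $\phi\in C^\infty_c\big(\bigcup_iB_{2r_i}(x_i)\big)$ such that $0\le\phi\le1$, $\phi=1$ on $\bigcup_iB_{r_i}(x_i)$ and
\begin{equation}
\label{eq:pointwise}
|\nabla^\alpha\phi(x)|\le C\sum_ir_i^{-\alpha}\left(1+\frac{|x-x_i|}{r_i}\right)^{-n-\alpha}
\quad\text{for all}\ x\in\R^n.
\end{equation}
In particular, $\|\nabla^\alpha\phi\|_m\le C\sum_ir_i^{\frac nm-\alpha}$ for all $m\in[1,+\infty]$.
\end{lemma}

\begin{proof}
Set $\zeta_i(x)=\zeta\big(\frac{x-x_i}{r_i}\big)$ and $\phi=1-\prod_i(1-\zeta_i)$.
Only the estimates need a proof.
Since $|\prod_ia_i-\prod_ib_i|\le\sum_i|a_i-b_i|$ for $a_i,b_i\in[0,1]$, we have
\begin{equation*}
\mathcal D^\alpha\phi(x)\le\sum_i\mathcal D^\alpha\zeta_i(x)=\sum_ir_i^{-\alpha}\,(\mathcal D^\alpha\zeta)\left(\frac{x-x_i}{r_i}\right).
\end{equation*}
Now~\eqref{eq:tail}, applied to $\zeta$, gives~\eqref{eq:pointwise}.
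The triangle inequality gives the $L^m$ bound.
\end{proof}

\begin{proposition}[Comparison with $\Haus{s}$]
\label{res:super}
Assume that $s=n-\alpha-\frac np>0$.
If $f\in BV^{\alpha,p}(\R^n)$, then
\begin{equation}
\label{eq:comparison}
|D^\alpha f|(E)\le C\,\|f\|_p\,\Haus{s}(E)
\quad\text{for all Borel sets}\ E\subset\R^n.
\end{equation}
\end{proposition}

\begin{proof}
Let $K$ be compact with $\Haus{s}(K)<+\infty$, and let $\phi_\delta$ be the function given by Lemma~\ref{res:cutoff} for the covering~\eqref{eq:cover}.
It equals $1$ on $K$ and vanishes outside $K+B_{2\delta}$, so $\phi_\delta\to\chi_K$ at every point as $\delta\to0^+$.
Since $s=\frac nq-\alpha$, formula~\eqref{eq:def} gives
\begin{equation*}
\left|\int_{\R^n}\phi_\delta\,dD^\alpha f\right|
\le\|f\|_p\,\|\nabla^\alpha\phi_\delta\|_q
\le C\,\|f\|_p\sum_ir_i^s
\le C\,\|f\|_p\,(\Haus{s}(K)+\delta).
\end{equation*}
By dominated convergence, $|D^\alpha f(K)|\le C\,\|f\|_p\,\Haus{s}(K)$.
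The inner regularity of $|D^\alpha f|$ extends this inequality to all Borel sets.
Summing it over a Borel partition of $E$ and taking the supremum over partitions, we get~\eqref{eq:comparison}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:ac}(ii)]
If $p\ge\frac n{1-\alpha}$, then $s=n-\alpha-\frac np\ge n-1\ge0$.
The case $s=0$ is trivial, and the case $s>0$ follows from Proposition~\ref{res:super}.
\end{proof}

\begin{remark}[The quantitative estimate]
Up to the value of the constant, \eqref{eq:comparison} is the estimate of~\cite[Corollary~4.4]{CSS}.
It is proved there for $p>\frac1{1-\alpha}$, and here for $p>\frac n{n-\alpha}$.
\end{remark}

\subsection{The optimal dimension}
\label{sec:optimal}

The triangle inequality in Lemma~\ref{res:cutoff} is wasteful when the balls are almost disjoint.
The loss is recovered by a well-known duality argument with the Hardy--Littlewood maximal function $Mf$, see~\cite{B88} for instance.

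\begin{proposition}[Improved absolute continuity]
\label{res:improved}
Assume that $p\in(1,+\infty)$ and $s=n-\alpha q>0$.
If $f\in BV^{\alpha,p}(\R^n)$, then $|D^\alpha f|(E)=0$ for all Borel sets $E$ with $\Haus{s}(E)<+\infty$.
\end{proposition}

\begin{proof}
As before, it is enough to show that $D^\alpha f(K)=0$ for each compact set $K\subset E$.
By Vitali's Covering Lemma, we can extract from~\eqref{eq:cover} disjoint balls $B^i=B_{r_i}(x_i)$ such that the balls $B_{3r_i}(x_i)$ cover $K$.
Let $\phi_\delta$ be given by Lemma~\ref{res:cutoff} for the tripled balls, so that again $\phi_\delta\to\chi_K$ at every point.
A decomposition into dyadic annuli shows that
\begin{equation*}
\int_{\R^n}|f(x)|\left(1+\frac{|x-x_i|}{3r_i}\right)^{-n-\alpha}dx\le C\,r_i^n\,Mf(y)
\quad\text{for all}\ y\in B^i.
\end{equation*}
We average in $y$ and use~\eqref{eq:def}, \eqref{eq:pointwise} and H\"older's inequality to get
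\begin{equation*}
\left|\int_{\R^n}\phi_\delta\,dD^\alpha f\right|
\le C\sum_ir_i^{-\alpha}\int_{B^i}Mf\,dy
\le C\,\Big(\sum_ir_i^{n-\alpha q}\Big)^{\frac1q}\,\|Mf\|_{L^p(K+B_\delta)}.
\end{equation*}
As $\delta\to0^+$, the last sum stays bounded.
The last norm tends to zero, because $\Leb{n}(K)=0$ and $Mf\in L^p(\R^n)$ by the maximal theorem~\cite[Chapter~I]{S70}.
\end{proof}

Now~\eqref{eq:optimal} follows from Theorem~\ref{res:ac}(i) if $\alpha q>1$, from Theorem~\ref{res:ac}(ii) if $q=1$, and from Proposition~\ref{res:improved} otherwise, dimension zero being trivial.

\begin{example}[The dimension in~\eqref{eq:optimal} cannot be increased]
Take any $\eps\in(0,1)$ with $\eps>1-\alpha q$.
Let $A\subset[0,1]$ be the symmetric Cantor set of dimension $\eps$, and let $g\colon\R\to[0,1]$ be its Cantor function, which is $\eps$-H\"older continuous.
The function $u(x)=g(x_1)\,\zeta(x)$ is in $BV(\R^n)$, and $|Du|$ charges the set $A\times\R^{n-1}$, of dimension $n-1+\eps$.
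Interpolating between $L^1$ and $L^\infty$, we find
\begin{equation*}
\|u(\cdot+h)-u\|_p\le C\min\left\{1,|h|^{1-\frac{1-\eps}q}\right\},
\quad\text{where}\quad
1-\tfrac{1-\eps}q>1-\alpha.
\end{equation*}
By Minkowski's inequality, the function
\begin{equation*}
f=(-\Delta)^{\frac{1-\alpha}2}u=c_{n,\alpha}\int_{\R^n}\frac{u-u(\cdot+h)}{|h|^{n+1-\alpha}}\,dh
\end{equation*}
is in $L^p(\R^n)$, and likewise in $L^1(\R^n)$.
Its Fourier transform is $|\xi|^{1-\alpha}\widehat u$, so~\eqref{eq:riesz} shows that~\eqref{eq:def} holds with $D^\alpha f=Du$.
Thus $|D^\alpha f|\not\ll\Haus{s}$ for all $s>n-1+\eps$.
\end{example}

\begin{remark}[The case $n=1$]
In~\cite[Example~4.9]{CSS}, the dimension in Theorem~\ref{res:ac}(ii) is described as sharp for $n=1$.
By~\eqref{eq:optimal}, this is so only for $p=\frac1{1-\alpha}$ and $p=+\infty$.
The measures constructed there have dimension $\eps>1-\alpha q$, in agreement with~\eqref{eq:optimal}.
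\end{remark}

\section{Precise representative and fractional capacity}

\subsection{A representation formula}
\label{sec:formula}

Consider the vector-valued kernel
\begin{equation*}
G(x)=\mu_{n,-\alpha}\,\frac{x}{|x|^{n+1-\alpha}}.
\end{equation*}
Convolutions of two vector-valued objects are taken with the scalar product.
Since $|G|\in L^1(\R^n)+L^\infty(\R^n)$, the potential $V=G*D^\alpha f$ is locally integrable.
The integral defining $V(x)$ converges absolutely for all $x\notin N_f$.

\begin{lemma}[Representation formula]
\label{res:formula}
If $f\in BV^{\alpha,p}(\R^n)$, then $f=c+V$ a.e.\ for some $c\in\R$.
\end{lemma}

\begin{proof}
Let $\eta\in C^\infty_c(\R^n)$ and $h\in\R^n$.
The kernel $G_h=G(\cdot+h)-G$ is integrable, being locally integrable and $O(|x|^{\alpha-n-1})$ at infinity.
By~\eqref{eq:tail}, $\nabla^\alpha\eta$ is integrable too.
With the convention $\widehat\eta(\xi)=\int e^{-ix\cdot\xi}\eta\,dx$, the Fourier transforms of $G$ and $\nabla^\alpha\eta$ are $-i\xi|\xi|^{-1-\alpha}$ and $i\xi|\xi|^{\alpha-1}\widehat\eta$, by~\eqref{eq:riesz} and~\cite[Chapter~III, \S3.3 and Chapter~V, \S1.1]{S70}.
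Therefore
\begin{equation*}
\eta(\cdot+h)-\eta=G_h*\nabla^\alpha\eta,
\end{equation*}
which is the fractional Fundamental Theorem of Calculus of~\cite{SS15,CS19}.
Testing~\eqref{eq:def} with $\phi=\eta(x-\cdot)$ gives $f*\nabla^\alpha\eta=\eta*D^\alpha f$.
Hence
\begin{equation*}
(f(\cdot+h)-f)*\eta
=G_h*(f*\nabla^\alpha\eta)
=(G_h*D^\alpha f)*\eta
=(V(\cdot+h)-V)*\eta.
\end{equation*}
The convolutions can be rearranged because $f\in L^p(\R^n)$ and every other factor is an integrable function or a finite measure.
As $\eta$ and $h$ are arbitrary, the distribution $f-V$ is invariant under translations, and so it is constant.
\end{proof}

\subsection{Lebesgue points}
\label{sec:lebesgue}

From now on we write $\nu=|D^\alpha f|$.

\begin{proof}[Proof of Theorem~\ref{res:rep}]
\textit{Step~1: the points outside $N_f$}.
Let $x\notin N_f$, so that $\nu(\{x\})=0$, and let $t\in\left[1,\frac n{n-\alpha}\right)$.
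By Lemma~\ref{res:formula} and Minkowski's inequality,
\begin{equation}
\label{eq:minkowski}
\left(\fint_{B_r(x)}|f(y)-c-V(x)|^t\,dy\right)^{\frac1t}
\le\int_{\R^n}w_r(x-z)\,d\nu(z),
\end{equation}
where $w_r(a)=\big(\fint_{B_r(a)}|G(y)-G(a)|^t\,dy\big)^{1/t}$.
For $a\ne0$, we have $w_r(a)\to0$ as $r\to0^+$ and
\begin{equation*}
w_r(a)\le C\,|a|^{\alpha-n}
\quad\text{for all}\ r>0.
\end{equation*}
Indeed, if $|a|\ge2r$, then $|G|\le C|a|^{\alpha-n}$ on $B_r(a)$.
If $|a|<2r$, then, since $(n-\alpha)t<n$,
\begin{equation*}
\fint_{B_r(a)}|G|^t\,dy\le Cr^{-n}\int_{B_{3r}}|y|^{(\alpha-n)t}\,dy=Cr^{(\alpha-n)t}\le C\,|a|^{(\alpha-n)t}.
\end{equation*}
By dominated convergence, the right-hand side of~\eqref{eq:minkowski} tends to zero.
This proves that $f^\star(x)=c+V(x)$, together with the asserted limit.

\smallskip

\textit{Step~2: the size of $N_f$}.
Fix $s>n-\alpha$. For $\lambda>0$, consider the open set
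\begin{equation*}
U_\lambda=\{x\in\R^n:\nu(B_r(x))>\lambda r^s\ \text{for some}\ r>0\}.
\end{equation*}
If $x\notin U_\lambda$, then $\nu(\{x\})=0$ and a sum over dyadic annuli gives
\begin{equation}
\label{eq:near}
\int_{B_\delta(x)}\frac{d\nu(z)}{|x-z|^{n-\alpha}}\le C\lambda\,\delta^{s-n+\alpha}
\quad\text{for all}\ \delta>0.
\end{equation}
Since $\nu$ is finite, it follows that $N_f\subset U_\lambda$.
The radii occurring in the definition of $U_\lambda$ are bounded, so Vitali's Covering Lemma provides disjoint balls $B_{r_i}(x_i)$ with
\begin{equation}
\label{eq:vitali}
U_\lambda\subset\bigcup_iB_{5r_i}(x_i),
\qquad
\sum_ir_i^s\le\frac1\lambda\sum_i\nu(B_{r_i}(x_i))\le\frac{\nu(\R^n)}\lambda.
\end{equation}
Letting $\lambda\to+\infty$, we obtain $\Haus{s}(N_f)=0$.
\end{proof}

\subsection{Quasicontinuity}
\label{sec:capacity}

For $\beta\in(0,1)$, $m\in[1,+\infty)$ and a compact set $K$, let
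\begin{equation*}
\Capa_{\beta,m}(K)=\inf\left\{\big(\|\phi\|_m+\|\nabla^\beta\phi\|_m\big)^m:\phi\in C^\infty_c(\R^n),\ \phi\ge\chi_K\right\}.
\end{equation*}
The capacity of an open set is defined by inner approximation with compact sets, and that of an arbitrary set by outer approximation with open sets.
A function is \emph{$(\beta,m)$-quasicontinuous} if it becomes continuous after removing an open set of arbitrarily small capacity from its domain.

\begin{corollary}[Quasicontinuity of $f^\star$]
\label{res:quasi}
Let $0<\beta<\alpha$ and $1\le m<\frac n{n+\beta-\alpha}$.
If $f\in BV^{\alpha,p}(\R^n)$, then $\Capa_{\beta,m}(N_f)=0$ and $f^\star$ is $(\beta,m)$-quasicontinuous.
\end{corollary}

\begin{proof}
The assumption on $m$ means that $s=\frac nm-\beta>n-\alpha$.
We use Step~2 above with this $s$ and with $\lambda>\nu(\R^n)$, so that $r_i\le1$ in~\eqref{eq:vitali}.
A compact subset of $U_\lambda$ is covered by finitely many of the balls $B_{5r_i}(x_i)$.
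Hence Lemma~\ref{res:cutoff}, with $\beta$ in place of $\alpha$, gives
\begin{equation*}
\Capa_{\beta,m}(U_\lambda)^{\frac1m}\le C\sum_i\big(r_i^{\frac nm}+r_i^s\big)\le\frac{C\,\nu(\R^n)}\lambda.
\end{equation*}
In particular, $\Capa_{\beta,m}(N_f)=0$.
By~\eqref{eq:near}, the continuous functions $\big((1-\zeta(\cdot/\delta))\,G\big)*D^\alpha f$ converge to $V=f^\star-c$ uniformly on $\R^n\setminus U_\lambda$ as $\delta\to0^+$.
So the restriction of $f^\star$ to this set is continuous.
\end{proof}

Since $\frac{nm}{n-\beta m}<\frac n{n-\alpha}$ in this range, Theorem~\ref{res:rep} and Corollary~\ref{res:quasi} together contain~\cite[Corollary~5.7]{CSS}.

\end{document}
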